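# Zhu's algebra of a free vertex algebra and a criterion for C₂-cofiniteness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute Zhu's algebra of the free vertex algebra attached to an arbitrary locality function on finitely many even generators. We prove that it is finite-dimensional if and only if the vertex algebra is C₂-cofinite, and that this happens exactly when a certain matrix is strictly copositive. If every pair of generators has a pole, Zhu's algebra is a free associative algebra.

## 1. Introduction

A ℤ-graded vertex algebra V has two basic quotients, introduced in [Z]. The associative algebra A(V) governs the admissible modules, and finite-dimensionality of the Poisson algebra R(V) = V/C₂(V) is the C₂-cofiniteness condition. It is a long-standing question whether a vertex operator algebra with finite-dimensional A(V) is C₂-cofinite.

The answer is affirmative for classically free vertex operator algebras [SZ], for simple unitary ones [DRXZ], and for simple, strongly finitely generated ones of CFT type [DGRZ]. A vertex operator algebra with finite-dimensional A(V) is finitely generated [DZ]. The remaining difficulty is that finite generation is much weaker than strong finite generation.

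The universal finitely generated objects are the free vertex algebras of Borcherds and Roitman ([B], [R]), and in this paper we settle the question for them. We do not settle it for vertex operator algebras. A free vertex algebra has no conformal vector and its weight spaces may be infinite-dimensional, so our result is an analogue of Zhu's conjecture rather than a case of it.

To state the results, let I be a finite nonempty set and let G = (G(a,b)) be a symmetric integer matrix indexed by I, with even diagonal. Let F be the vertex algebra generated by I subject only to

$$a_nb=0\qquad\text{for } a,b\in I,\ n\ge -G(a,b). \tag{1.1}$$

The generators may be given any integer weights. Put Q(x) = xᵀGx. The matrix G is *copositive* if Q(x) ≥ 0 for every nonzero x with nonnegative coordinates. It is *strictly copositive* if the inequality is always strict. Our main result (Theorem 4.3) is

$$\dim A(F)<\infty\iff F\text{ is }C_2\text{-cofinite}\iff G\text{ is strictly copositive}.$$

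We also show that A(F) has subexponential growth when G is copositive, and contains a free algebra on two generators otherwise (Theorem 4.5). If all entries of G are negative, A(F) is itself free, on infinitely many generators (Theorem 4.6).

The proof uses one admissible module, built from local fields on a quotient of a polynomial ring. Its top level turns out to be the regular representation of A(F). This gives a monomial basis of A(F) and its full multiplication table.

The algebra F is a principal subspace of a lattice vertex algebra. Its description by symmetric polynomials goes back to [FS] and [R], and has been developed in [MP] and [DM]. The description of the dual of Zhu's algebra by correlation functions appears in [GG]. The shifted concatenation of Section 3 resembles the product used in [Re] for degenerate cohomological Hall algebras.

Section 2 recalls the necessary facts. In Section 3 we compute A(F), and in Section 4 we prove the criterion and the structure theorems. The appendix shows that the first equivalence above fails for general graded vertex algebras.

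## 2. Preliminaries

All vector spaces are over ℂ. Let V = ⊕ₙ Vₙ be a ℤ-graded vertex algebra with translation operator D. For homogeneous u set

$$u\circ v=\operatorname{Res}_z\frac{(1+z)^{\operatorname{wt}u}}{z^2}Y(u,z)v,\qquad u*v=\operatorname{Res}_z\frac{(1+z)^{\operatorname{wt}u}}{z}Y(u,z)v .$$

Let O(V) be the span of the u∘v and C₂(V) the span of the u₋₂v. Then A(V) = V/O(V) is an associative algebra under ∗.

A module M = ⊕_{n≥0} M(n) is *admissible* if each uₘ has degree wt u − m − 1. We write o(u) for the mode of degree zero. We use four standard facts.

**(P1)** ([Z], [DK]) For admissible M, the map u ↦ o(u) makes M(0) an A(V)-module. Every A(V)-module arises in this way.

**(P2)** ([L1]) Mutually local fields on a vector space M generate a vertex algebra for which M is a module.

**(P3)** ([FHL]) Let M be admissible, v ∈ M(0) and v′ ∈ M(0)\*. The series ⟨v′, Y(u¹,x₁)⋯Y(uᵏ,x_k)v⟩ is the expansion in |x₁| > ⋯ > |x_k| of a rational function f. This function does not depend on the order of the fields and has poles only at xᵢ = 0 and xᵢ = xⱼ. Moreover,

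$$\langle v',Y(Y(u^1,z_1)\cdots Y(u^k,z_k)\mathbf 1,x)v\rangle$$

is the expansion of f(x+z₁, …, x+z_k) in |x| ≫ |z₁| > ⋯ > |z_k|.

**(P4)** ([L2]) If Σᵢ(−nᵢ−1) ≥ 1, then $u^1_{n_1}\cdots u^k_{n_k}\mathbf 1\in C_2(V)$. Indeed, Li's filtration satisfies $u_nE_p\subset E_{p-n-1}$, E₀ = V and E₁ = C₂(V).

Next we recall a model of F. Fix a total order on I. Put ε(a,b) = (−1)^{G(a,b)} if a > b, and ε(a,b) = 1 otherwise. The rational functions

$$\kappa_{ab}(z,w)=\varepsilon(a,b)(z-w)^{G(a,b)}$$

satisfy $\kappa_{ab}(z,w)=\kappa_{ba}(w,z)$. Set

$$F=\mathbb C[a(n)\mid a\in I,\ n\ge0],\qquad a(z)=\sum_{n\ge 0}a(n)z^n .$$

Let $E_a(z):F\to F[z,z^{-1}]$ be the algebra homomorphism given by

$$E_a(z)b(w)=\kappa_{ab}(z,w)b(w),$$

where κ is expanded in nonnegative powers of w. Explicitly,

$$E_a(z)b(n)=\varepsilon(a,b)\sum_{j=0}^n(-1)^j\binom{G(a,b)}{j}z^{G(a,b)-j}\,b(n-j). \tag{2.1}$$

Define Y(a,z) = a(z)Eₐ(z). Then

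$$Y(a_1,z_1)\cdots Y(a_k,z_k)=\prod_{i<j}\kappa_{a_ia_j}(z_i,z_j)\prod_i a_i(z_i)\prod_iE_{a_i}(z_i). \tag{2.2}$$

So these fields are mutually local and generate F from 1. They are covariant under the derivation D given by Da(z) = a′(z). Hence they make F a vertex algebra, in which we identify a with a(0).

This is the lattice realization of [R], written in polynomial coordinates. By [R] it is universal for the relations (1.1).

**Definition 2.1.** Let μ = a₁(n₁)⋯a_k(n_k) be a monomial. Its *degree* is the vector d ∈ ℕ^I counting the occurrences of each letter, and |d| = k. Its *height* is

$$h(\mu)=\sum_in_i+\sum_{i<j}G(a_i,a_j)=\sum_i n_i+\tfrac12\Big(Q(d)-\sum_aG(a,a)d_a\Big). \tag{2.3}$$

For S ⊂ {1, …, k}, let μ_S be the corresponding divisor of μ. We call μ *closed* if h(μ) = 0 and h(μ_S) ≥ 0 for all S.

We use the same words for formal monomials with arbitrary integer indices. A closed monomial automatically has nonnegative indices, as one sees by taking |S| = 1.

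By (2.1), the coefficient of zⁿ in Y(a,z) raises the height by n. Given integers wt a for a ∈ I, we grade F by

$$\operatorname{wt}\mu=h(\mu)+\sum_i\operatorname{wt}a_i .$$

The spaces F, A(F) and R(F) are also graded by the degree d. For fixed d, the weights of F_d are bounded below and there are finitely many closed monomials.

## 3. A monomial basis of Zhu's algebra

In this section we construct an admissible F-module and identify its top level with A(F).

Let J be the span of the monomials that have a divisor of negative height, and set M = F/J. The height gives a grading M = ⊕_{n≥0} M(n). The closed monomials form a basis of M(0). Let π be the projection onto M(0).

**Lemma 3.1.** *The formula* $Y_M(a,x)=x^{-\operatorname{wt}a}a(x)E_a(x)$ *defines an admissible F-module structure on M.*

**Proof.** The operator Eₐ(x) only lowers indices, so it preserves J. So does multiplication by a(x). Thus the Y_M(a,x) are fields on M.

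By (2.2), the products Y_M(a,x₁)Y_M(b,x₂) and Y_M(b,x₂)Y_M(a,x₁) are the two expansions of κ_{ab}(x₁,x₂), multiplied by the same element of Hom(M, M((x₁,x₂))). Hence the fields are mutually local and satisfy (1.1). By (P2) and universality, M is an F-module.

The mode aₘ has degree wt a − m − 1. By the iterate formula, the corresponding statement holds for all homogeneous elements of F. □

Define $\theta:A(F)\to M(0)$ by θ(u) = o(u)1. It preserves the degree d. For a closed monomial μ, (P3) and (2.2) give

$$o\big(a_1(z_1)\cdots a_k(z_k)\big)\mu=\prod_ix_i^{-\operatorname{wt}a_i}\ \pi\Big(\prod_i a_i(x_i)\prod_iE_{a_i}(x_i)\,\mu\Big)\Big|_{x_i=1+z_i}. \tag{3.1}$$

Before the substitution, the right side is a Laurent polynomial in the xᵢ.

**Theorem 3.2.** *The map θ is a linear isomorphism.*

**Proof.** We show that the transpose of θ is bijective in each degree d. Fix a list a₁, …, a_k of letters of degree d. For ψ ∈ M(0)_d\* put

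$$P_\psi(x)=\psi\pi\big(a_1(x_1)\cdots a_k(x_k)\big).$$

The map ψ ↦ P_ψ is a bijection onto the space of Laurent polynomials P with the following properties:

- **(C1)** P is symmetric in the variables attached to equal letters.
- **(C2)** If $x_1^{n_1}\cdots x_k^{n_k}$ occurs in P, then a₁(n₁)⋯a_k(n_k) is closed.

By (3.1),

$$\psi\theta\big(a_1(z_1)\cdots a_k(z_k)\big)=\prod_i(1+z_i)^{-\operatorname{wt}a_i}P_\psi(1+z_1,\dots,1+z_k). \tag{3.2}$$

Hence the transpose is injective.

Now let φ ∈ A(F)_d\*, extended by zero to A(F). By (P1), choose an admissible module W whose top level is the regular module A(F). Let f be the rational function of (P3) for v = 1, v′ = φ and uⁱ = aᵢ. Define P by

$$\prod_ix_i^{\operatorname{wt}a_i}\,f(x)=P(x)\prod_{i<j}\kappa_{a_ia_j}(x_i,x_j). \tag{3.3}$$

By (P3) and (2.2),

$$\varphi\big(a_1(z_1)\cdots a_k(z_k)\big)=\prod_i(1+z_i)^{-\operatorname{wt}a_i}P(1+z_1,\dots,1+z_k). \tag{3.4}$$

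The left side is a power series, so P has no pole along xᵢ = xⱼ. Thus P is a Laurent polynomial. Since the left side is symmetric in equal letters, P satisfies (C1).

The left side of (3.3) is homogeneous of degree zero. Therefore each monomial $x^n$ of P corresponds to a monomial μ = a₁(n₁)⋯a_k(n_k) of height zero.

Fix S and place the fields indexed by S next to v. In the resulting expansion of the left side of (3.3), the total degree in the variables xᵢ, i ∈ S, is the degree of the intermediate vector of W. It is therefore nonnegative. Consequently the left side is regular at t = 0 after the substitution xᵢ ↦ txᵢ for i ∈ S.

Under the same substitution, the product of the κ's has order exactly $\sum_{i<j,\ i,j\in S}G(a_i,a_j)$ at t = 0. Since orders add, every monomial of P satisfies h(μ_S) ≥ 0. This proves (C2).

Hence P = P_ψ for some ψ. The coefficients of a₁(z₁)⋯a_k(z_k) span F_d, so (3.2) and (3.4) give φ = ψθ. □

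For closed μ write [μ] = θ⁻¹(μ), and put [μ] = 0 if μ is not closed. Note that [μ] need not be the class of the element μ ∈ F.

If μ has degree d and ν = a₁(n₁)⋯a_k(n_k), define

$$\nu\star\mu=a_1\big(n_1-(Gd)_{a_1}\big)\cdots a_k\big(n_k-(Gd)_{a_k}\big)\,\mu .$$

This is an associative product on formal monomials. Let T and S be sets of positions in ν and μ, and let Sᶜ be the complement of S in μ. Then (2.3) gives

$$h\big((\nu\star\mu)_{T\sqcup S}\big)=h(\nu_T)+h(\mu_S)-G(T,S^c), \tag{3.5}$$

where G(T,Sᶜ) is the sum of G over all pairs of letters in these positions.

**Theorem 3.3.** *For closed monomials ν and μ we have* $[\nu]*[\mu]=\pm[\nu\star\mu]$. *The sign is the product of the ε(a,b) over the letters a of ν and b of μ.*

**Proof.** Taking μ = 1 in (3.1), we see that the class of a₁(z₁)⋯a_k(z_k) in A(F)[[z₁, …, z_k]] is

$$\prod_i(1+z_i)^{-\operatorname{wt}a_i}\sum_n\,[a_1(n_1)\cdots a_k(n_k)]\prod_i(1+z_i)^{n_i}. \tag{3.6}$$

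Let μ be closed of degree d. Lowering any index of μ gives a monomial of negative height. So (2.1) gives

$$E_a(x)\mu\equiv\prod_b\varepsilon(a,b)^{d_b}\,x^{(Gd)_a}\mu\pmod J .$$

Insert this in (3.1) and compare with (3.6). The series $\prod_i(1+z_i)^{n_i}$, n ∈ ℤᵏ, are linearly independent. We obtain o([ν])μ = ±π(ν⋆μ), where a monomial with a negative index is read as zero.

Since θ([ν]∗[μ]) = o([ν])μ, the theorem follows. □

**Example 3.4.** For the Cartan matrix of type A₂, the closed monomials are 1, a(0), b(0), a(1)b(0) and a(0)b(1). Thus dim A(F) = 5.

For G = (−2), the closed monomials correspond to sequences n₁ ≤ ⋯ ≤ n_k with n₁ + ⋯ + nⱼ ≥ j(j−1) for all j, and equality for j = k.

## 4. The criterion for C₂-cofiniteness and the structure of Zhu's algebra

We now relate closed monomials to the quadratic form Q. For x ∈ ℝ^I put |x| = Σₐ xₐ, and set

$$\lambda=\min\{Q(x)\mid x\ge0,\ |x|=1\},\qquad \gamma=\max_aG(a,a).$$

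Then Q(s) ≥ λ|s|² for all s ≥ 0. The matrix G is copositive when λ ≥ 0 and strictly copositive when λ > 0.

**Lemma 4.1.** *There are arbitrarily large n for which some d ∈ (2ℕ)^I satisfies |d| = n and (Gd)ₐ = λn whenever dₐ > 0.*

**Proof.** Let x be a minimizer, with support T. By Lagrange multipliers, (Gx)ₐ = λ for a ∈ T.

Consider the pairs (y,λ′) such that y is supported on T, |y| = 1, and (Gy)ₐ = λ′ for a ∈ T. They form an affine space defined over ℚ. For each such pair, λ′ = xᵀGy = λ. A rational point close to (x,λ) has y positive on T. Take d to be a suitable multiple of y. □

For such d, let $\mu_d=\prod_a a(e_a)^{d_a}$, where

$$e_a=\tfrac12\big(G(a,a)-(Gd)_a\big)\in\mathbb Z .$$

**Lemma 4.2.** *Suppose λ ≤ 0. The ⋆-product of m copies of μ_d has height zero. Number the copies 1, …, m from the right. If a divisor of the product contains σⱼ letters of the j-th copy, then its height is at least*

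$$-\frac\lambda2\sum_{j=1}^m\sigma_j(n-\sigma_j). \tag{4.1}$$

*In particular, the product is closed.*

**Proof.** In the j-th copy all indices are shifted by −(j−1)λn. Let s be the degree of the divisor, so that |s| = Σσⱼ. By (2.3) its height is

$$\tfrac12Q(s)-\lambda n\sum_j\big(j-\tfrac12\big)\sigma_j .$$

For the whole product we have s = md and Q(d) = λn², so this expression vanishes. In general, the bound Q(s) ≥ λ|s|² shows that it is at least

$$-\lambda\Big(n\sum_j\big(j-\tfrac12\big)\sigma_j-\tfrac12\Big(\sum_j\sigma_j\Big)^2\Big)=-\lambda\Big(\tfrac12\sum_j\sigma_j(n-\sigma_j)+\sum_{i<j}\sigma_j(n-\sigma_i)\Big).$$

Since 0 ≤ σᵢ ≤ n, this gives (4.1). □

**Theorem 4.3.** *The following conditions are equivalent:*

*(a) A(F) is finite-dimensional;*

*(b) every element of A(F) is algebraic over ℂ;*

*(c) G is strictly copositive;*

*(d) F is C₂-cofinite.*

*If they hold, then A(F)_d = R(F)_d = 0 for |d| > γ/λ.*

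**Proof.** Clearly (a) implies (b).

Suppose λ ≤ 0. By Lemma 4.2 and Theorem 3.3, all powers of [μ_d] are nonzero. They have distinct degrees, so [μ_d] is transcendental. Thus (b) implies (c).

Suppose λ > 0. The words $a^1_{n_1}\cdots a^k_{n_k}\mathbf 1$ in the generators span F, and such a word has height Σ(−nᵢ−1). By (P4), R(F) is spanned by the classes of monomials of height at most zero. By (2.3), a monomial of degree d has height at least ½(λ|d|² − γ|d|). Hence only degrees with |d| ≤ γ/λ contribute, each with finitely many monomials. Thus (c) implies (d).

Finally, let B be a weight-graded complement of C₂(F)_d in F_d. The difference u∘v − u₋₂v has the same degree as u₋₂v and is a sum of terms of lower weight. The weights of F_d are bounded below, so induction on the weight gives F_d = B + O(F)_d. Therefore dim A(F)_d ≤ dim R(F)_d. This shows that (d) implies (a), and it gives the last assertion. □

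Quotients of C₂-cofinite vertex algebras are C₂-cofinite. So Theorem 4.3 also determines which pole conditions force finiteness.

**Corollary 4.4.** *Every vertex algebra generated by elements satisfying (1.1) is C₂-cofinite if and only if G is strictly copositive.*

The infinite-dimensional case splits into two.

**Theorem 4.5.** *(a) If G is copositive, then*

$$\dim A(F)_d\le\exp\big(2\sqrt{\gamma\,|I|\,|d|}\big).$$

*(b) If G is not copositive, then A(F) contains a free associative algebra on two homogeneous generators.*

**Proof.** (a) Let μ be closed of degree d, and let a(m) be a factor of μ. Deleting this factor leaves a monomial of height kₐ − m, where kₐ = G(a,a) − (Gd)ₐ. Hence 0 ≤ m ≤ kₐ. Moreover,

$$\sum_ad_ak_a=\sum_aG(a,a)d_a-Q(d)\le\gamma|d| .$$

If closed monomials of degree d exist, their number is therefore at most

$$\prod_{d_a>0}\binom{d_a+k_a}{d_a}\le\prod_{d_a>0}e^{2\sqrt{d_ak_a}}.$$

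Here we used $\binom{p+q}{p}=\sum_j\binom pj\binom qj\le\sum_j (pq)^j/j!^2\le e^{2\sqrt{pq}}$. The Cauchy–Schwarz inequality gives the claim.

(b) We have λ < 0. Choose d as in Lemma 4.1 with −λ(n−1) ≥ 3. Obtain μ′ from μ_d by raising the index of one factor by 1 and lowering the index of another by 1. Then μ′ ≠ μ_d, and both have degree d.

Consider any ⋆-word in μ_d and μ′. Its height is zero. Compare a divisor of this word with the corresponding divisor in Lemma 4.2. The j-th copy changes the height by at most 1, and does not change it if σⱼ is 0 or n. If 0 < σⱼ < n, the j-th term of (4.1) is at least 3/2. Hence every such word is closed.

The indices of a letter a in the j-th copy lie within 1 of eₐ − (j−1)λn, and −λn > 3. So the word can be recovered from the resulting monomial. By Theorems 3.2 and 3.3, the words in [μ_d] and [μ′] are linearly independent. □

Call a closed monomial μ ≠ 1 *prime* if all its divisors other than 1 and μ have positive height.

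**Theorem 4.6.** *If G(a,b) < 0 for all a, b ∈ I, then A(F) is the free associative algebra on the elements [μ] with μ prime. There are infinitely many of these.*

**Proof.** By (3.5), the closed monomials form a monoid under ⋆. By Theorems 3.2 and 3.3, it suffices to show that each closed monomial is uniquely a ⋆-product of primes.

Let μ be closed. Call a set S of positions *tight* if h(μ_S) = 0. By (2.3),

$$h(\mu_{S\cup T})+h(\mu_{S\cap T})=h(\mu_S)+h(\mu_T)+G(S\setminus T,\,T\setminus S).$$

If S and T were tight and neither contained the other, the right side would be negative. Hence the tight sets form a chain.

For tight S, the divisor μ_S is closed, and there is a unique formal monomial ν with μ = ν⋆μ_S. By (3.5), h(ν_T) = h(μ_{T⊔S}) for all T, so ν is closed. Conversely, the right factor in a factorization of μ into two closed monomials occupies a tight set.

The factor μ_S is prime exactly when S is the least nonempty member of the chain. So every closed μ ≠ 1 has a unique prime right factor. Induction on the length gives unique factorization.

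Finally, λ < 0. By Lemma 4.2 with m = 1, each of the infinitely many monomials μ_d is prime. □

## 5. Appendix

We give an example showing that the equivalence of (a) and (d) in Theorem 4.3 does not pass to quotients of free vertex algebras.

Let G = (0), and give the generator t weight 1. Then F is the commutative vertex algebra ℂ[t, Dt, D²t, …]. Let V be its quotient by the differential ideal generated by

$$f=2\,t\,D^2t-3\,(Dt)^2 .$$

Then V is ℕ-graded, V₀ = ℂ**1**, and all weight spaces are finite-dimensional.

The space C₂(F) is the ideal generated by the Dⁿt with n ≥ 1. It contains f and all its derivatives, so R(V) = ℂ[t].

On the other hand, u∘v = (Du + (wt u)u)v in F. Hence A(F) = ℂ[t], and Dⁿt has class (−1)ⁿ n! t. The class of f is 4t² − 3t² = t², and each derivative of f has a scalar multiple of this class. Therefore A(V) = ℂ[t]/(t²) is finite-dimensional, although V is not C₂-cofinite.

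## References

[B] R. Borcherds, Vertex algebras, Kac–Moody algebras, and the Monster, Proc. Natl. Acad. Sci. USA 83 (1986).

[DGRZ] C. Dong, X. Gao, L. Ren and Y. Zhu, Zhu's algebra and C₂-cofiniteness of vertex operator algebras, arXiv:2612.50767.

[DK] A. De Sole and V. Kac, Finite vs affine W-algebras, Jpn. J. Math. 1 (2006).

[DM] V. Dotsenko and S. Mozgovoy, DT invariants from vertex algebras, preprint, 2021.

[DRXZ] Dong, Ren, Xu and Zhu, The equivalence of rationality and C₂-cofiniteness for unitary vertex operator algebras, arXiv:2612.44915.

[DZ] C. Dong and W. Zhang, Rational vertex operator algebras are finitely generated, J. Algebra 320 (2008).

[FHL] I. Frenkel, Y.-Z. Huang and J. Lepowsky, On axiomatic approaches to vertex operator algebras and modules, Mem. Amer. Math. Soc. 104 (1993).

[FS] B. Feigin and A. Stoyanovsky, Quasi-particles models for the representations of Lie algebras and geometry of flag manifold, arXiv:hep-th/9308079.

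[GG] M. Gaberdiel and P. Goddard, Axiomatic conformal field theory, Comm. Math. Phys. 209 (2000).

[L1] H. Li, Local systems of vertex operators, vertex superalgebras and modules, J. Pure Appl. Algebra 109 (1996).

[L2] H. Li, Abelianizing vertex algebras, Comm. Math. Phys. 259 (2005).

[MP] A. Milas and M. Penn, Lattice vertex algebras and combinatorial bases: general case and W-algebras, New York J. Math. 18 (2012).

[R] M. Roitman, Combinatorics of free vertex algebras, J. Algebra 255 (2002).

[Re] M. Reineke, Degenerate cohomological Hall algebra and quantized Donaldson–Thomas invariants for m-loop quivers, Doc. Math. 17 (2012).

[SZ] B. Song and X. Zeng, Zhu's algebra and the C₂-algebra of a classically free vertex operator algebra, arXiv:2606.14407.

[Z] Y. Zhu, Modular invariance of characters of vertex operator algebras, J. Amer. Math. Soc. 9 (1996).
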